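# A short proof of the scaling limit for random walk on the range of a four-dimensional random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Croydon–Shiraishi scaling limit for random walk on the range of simple random walk in $\mathbb Z^4$, with the sharp logarithmic normalisations. The only lattice estimates assumed are the local central limit theorem and the asymptotics of the Green function. No intersection exponents, estimates on gaps between cut times, resistance forms or Gromov–Hausdorff topologies are needed.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^4$ from $0$, with law $\mathbf P$. Let $\mathcal G_{a,b}$ be the graph with vertex set $S[a,b]=\{S_a,\dots,S_b\}$ and edges $\{S_i,S_{i+1}\}$, $a\le i<b$, taken without multiplicity. Put $\mathcal G=\mathcal G_{0,\infty}$. Given $S$, let $X$ be discrete-time simple random walk on $\mathcal G$ from $0$, and let $\mathbb P$ be the averaged law.

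For a graph $H$, write $d_H$ for graph distance and $R_H$ for effective resistance with unit resistors. Let $B$ and $W$ be independent standard Brownian motions in $\mathbb R$ and $\mathbb R^4$.

**Theorem.** *There are constants $c_1,c_2\in(0,\infty)$ such that, with $\phi(n)=c_1(\log n)^{-1/2}$ and $\psi(n)=c_2(\log n)^{-1/2}$, the following convergences hold in law under $\mathbb P$, in the Skorokhod topology:*

$$\text{(a)}\quad\Big(\frac{d_{\mathcal G}(0,X_{\lfloor tn^2\psi(n)\rfloor})}{n\phi(n)}\Big)_{t\ge0}\Rightarrow(|B_t|)_{t\ge0},\qquad\text{(b)}\quad\Big(\frac{X_{\lfloor tn^2\psi(n)\rfloor}}{\sqrt n}\Big)_{t\ge0}\Rightarrow(W_{|B_t|})_{t\ge0}.$$

### Previous results

Croydon [1] proved the analogue in dimensions $d\ge5$. Croydon and Shiraishi [3, Theorem 1.1] proved the theorem above with slowly varying $\phi,\psi$ of the form $(\log n)^{-1/2+o(1)}$. Their proof, the only one I know of, has three substantial inputs:

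- Shiraishi's law of large numbers and logarithmic exponent for the resistance [8];
- Lawler's estimates for cut times and non-intersection probabilities [5, 6];
- Croydon's convergence theorem for processes associated with resistance forms [2].

Shiraishi and Watanabe [9] recently showed that the expected end-to-end distance and resistance of $\mathcal G_{0,n}$ are asymptotic to constant multiples of $n(\log n)^{-1/2}$. They do so by refining Lawler's three-walk non-intersection and long-range intersection estimates. The sharp form stated above follows from [3] and [9] together.

### What is new

The contribution here is the proof, which uses none of those results. It rests on three simplifications.

1. One stopping-time argument (Lemma 2) computes the expected maximum of any Lipschitz weight over the loops of $S$. It replaces the sharp intersection estimates and produces the exponent $1/2$ directly.
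2. Subadditivity bounds all distances and resistances from above by a linear function of elapsed time. Once this bound is tight between the two ends of the path, the triangle inequality makes it tight for every pair of points (Proposition 5). This replaces the decomposition at cut times.
3. The resistance matrix inverts the graph Laplacian. Applying it to cosines gives approximate eigenfunctions, and hence the scaling limit (Proposition 6). This replaces resistance form theory.

Several ideas are borrowed. Concentration of Green function sums along the path, and first- and last-intersection decompositions, are classical tools in four dimensions; see [5, Chapters 3–4] and [7, Chapter 10]. The comparison of scales $n$ and $2n$ follows [5, 8]. Its formulation through the longest loop, and the recursion (10), appear in [9], with a different proof. Proposition 6 is in essence a special case of [2], proved here by Kurtz's method of perturbed test functions.

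### Standard facts used

Let $p_k(x)=\mathbf P(S_k=x)$, $G=\sum_{k\ge0}p_k$ and $\kappa=4/\pi^2$. By [5, Theorem 1.2.1] and [7, Theorem 4.3.1],

$$\sup_xp_k(x)\le \frac C{(k+1)^{2}},\qquad p_k(0)=\frac{2\kappa}{k^2}+O(k^{-3})\ \ (k\text{ even}),\qquad G(x)=\frac{\kappa}{2|x|^2}+O(|x|^{-3}).\tag{1}$$

We also use basic facts about finite electrical networks, the inequalities of Doob and Burkholder, the theorems of Donsker and Kingman, and the following textbook criterion [4, Chapter 4, Theorem 2.12].

**Semigroup criterion.** Let $(Q_t)$ be a Feller semigroup on a compact metric space $E$. Let $Y^n$ be Markov chains on finite sets $V_n$ with transition operators $P_n$. Let $\eta_n:V_n\to E$ satisfy $\eta_n(Y^n_0)=x_0$, and let $\tau_n\to\infty$. Suppose that for each $g\in C(E)$, locally uniformly in $t$,
$$\|P_n^{\lfloor t\tau_n\rfloor}(g\circ\eta_n)-(Q_tg)\circ\eta_n\|_\infty\to0.$$
Then $(\eta_n(Y^n_{\lfloor t\tau_n\rfloor}))_{t\ge0}$ converges in law to the Feller process started at $x_0$.

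Throughout, $n$ is large, $L=\log n$, and $c,C$ are positive constants that may change from line to line. We extend $S$ to negative times by an independent walk, and call $(S_{-a})_{a\ge0}$ and $(S_b)_{b\ge0}$ its two *halves*.

## 2. The longest loop

**Lemma 1.** *The sum $U_n=\sum_{k=0}^{n-1}G(S_k)$ satisfies $\mathbf P(|U_n-\kappa L|>L^{3/4})\le CL^{-8}$.*

*Proof.* For $g\ge0$ and an integer $p\ge1$, expanding the $p$-th power and using the Markov property gives Kac's bound
$$\Big\|\sum_{k=0}^{n-1}g(S_k)\Big\|_p\le p\,\sup_x\sum_{k=0}^{n-1}\mathbf Eg(x+S_k).$$
For $g=G$ the supremum is at most $CL$, by (1). For $g=G^{3/2}$ it is at most $\sup_x\sum_yG(y-x)G(y)^{3/2}\le\sum_yG(y)^{5/2}<\infty$, by Hölder's inequality.

Let $h(x)=\kappa\log(1+|x|^2)$. The Laplacian of $\log|x|^2$ in $\mathbb R^4$ is $4|x|^{-2}$, so Taylor's formula and (1) give
$$\mathbf Eh(x+S_1)-h(x)=G(x)+O(G(x)^{3/2}),\qquad |h(x+S_1)-h(x)|^2\le CG(x).$$
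Hence $h(S_n)-U_n$ is the sum of an error $O(\sum_{k=0}^{n-1}G(S_k)^{3/2})$ and a martingale whose squared increments sum to at most $CU_n$. By Burkholder's inequality,
$$\|h(S_n)-U_n\|_{32}\le C+C\|U_n\|_{16}^{1/2}\le C\sqrt L.$$
Thus $\mathbf P(|h(S_n)-U_n|>L^{3/4}/2)\le CL^{-8}$. Finally, $\mathbf E|S_n|^2=n$ and $\sup_x p_n(x)\le Cn^{-2}$ give $\mathbf P(|h(S_n)-\kappa L|>\kappa y)\le Ce^{-y}$ for $y>0$. Take $\kappa y=L^{3/4}/2$. ∎

A *loop* is a pair $(a,b)\in\{0,\dots,n\}^2$ with $S_{-a}=S_b$. Let $w:[0,1]^2\to[0,\infty)$ be $1$-Lipschitz for the $\ell^1$ norm, with $w(0,0)=0$. Give the loop $(a,b)$ the *weight* $w(a/n,b/n)$, and let $M_w$ be the largest weight of a loop. Put
$$I(w)=\int_0^1\!\!\int_0^1\frac{w(s,t)}{(s+t)^2}\,ds\,dt.$$
Since $w(s,t)\le s+t$, we have $I(w)\le I(s+t)=2\log2$.

**Lemma 2.** *Uniformly in $w$, and in events $A$ determined by one half of $S$,*
$$\mathbf EM_w=\frac{I(w)}{2L}+O(L^{-5/4}),\qquad \mathbf E[M_w;A]\le \frac{C\,\mathbf P(A)^{1/4}}{L}+\frac C{L^2}.$$

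The idea is that the first loop above a given weight is followed, on average, by $2\kappa L$ loops of nearly the same weight. So the expected maximum is about the expected sum divided by $2\kappa L$.

*Proof.* By symmetry, assume $A\in\mathcal F:=\sigma(S_{-a}:a\ge0)$.

*Step 1: the sum of the weights.* Let $\Sigma$ be the total weight of all loops. By (1), the expected number of loops is at most $CL$, and
$$\mathbf E\Sigma=\sum_{a,b=0}^np_{a+b}(0)\,w(a/n,b/n)=\kappa I(w)+O(L/n).\tag{2}$$
Here we compared a Riemann sum over even $a+b$ with its integral, using that $w/(s+t)^2$ is at most $(s+t)^{-1}$ and has gradient $O((s+t)^{-2})$.

The probability $\mathbf P(S_{-a}=S_b,\,A)$ is at most $C(a+b+1)^{-2}$. By conditioning on $\mathcal F$, it is also at most $C\mathbf P(A)(b+1)^{-2}$. Taking the geometric mean of these bounds with exponents $3/4$ and $1/4$ gives
$$w(a/n,b/n)\,\mathbf P(S_{-a}=S_b,\,A)\le\frac{C\,\mathbf P(A)^{1/4}}{n\sqrt{(a+1)(b+1)}}.\tag{3}$$
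In particular, $\mathbf E[\Sigma;A]\le C\mathbf P(A)^{1/4}$.

*Step 2: good loops.* Let $r=\lceil nL^{-4}\rceil$. Call $a$ *good* if $r\le a\le n-r$ and both sums
$$\sum_{i=0}^nG(S_{-i}-S_{-a}),\qquad\sum_{i=a-r}^{a+r}G(S_{-i}-S_{-a})\tag{4}$$
are within $3L^{3/4}$ of $2\kappa L$. This event belongs to $\mathcal F$. For $r\le a\le n-r$, each sum is, up to the term $G(0)$, a sum of two variables distributed as $U_l$, for values $l\in[r,n]$. Since $\log l=L+O(\log L)$, Lemma 1 shows that such an $a$ is good with probability $1-O(L^{-8})$.

Call a loop $(a,b)$ *good* if $a$ is good and $b\le n-r$. Let $\Sigma'$ and $M'$ be the total and the largest weight of the good loops, both zero if there are none. Apply (3) to the event that $a$ is not good when $b\le n-r$, and to the whole space when $b>n-r$. Summing over $a,b$ gives
$$0\le\mathbf E(M_w-M')\le\mathbf E(\Sigma-\Sigma')\le CL^{-2}+C\sqrt{r/n}\le CL^{-2}.\tag{5}$$

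*Step 3: stopping at the first good loop.* Fix $y>0$. Let $J'_y$ count the good loops of weight greater than $y$, and let $J_y$ count all loops of weight greater than $y-2r/n$.

Let $\beta$ be the least $b$ for which some $(a,b)$ is a good loop of weight greater than $y$, and take the least such $a$. Given $\mathcal F$, this is a stopping time for the positive half, and $\{\beta<\infty\}=\{M'>y\}$. We apply the strong Markov property at $\beta$, where $S_\beta=S_{-a}$.

Every loop counted by $J'_y$ has second coordinate at least $\beta$. So the first sum in (4) gives
$$\mathbf E[J_y'\mid\mathcal F]\le(2\kappa L+3L^{3/4})\,\mathbf P(M'>y\mid\mathcal F).$$
On the other hand, $J_y$ counts every loop $(i,b)$ with $|i-a|\le r$ and $\beta\le b\le\beta+r$. Truncating the Green functions in the second sum in (4) at time $r$ costs at most $(2r+1)\sum_{k>r}\sup_x p_k(x)\le C$. Therefore
$$\mathbf E[J_y\mid\mathcal F]\ge(2\kappa L-4L^{3/4})\,\mathbf P(M'>y\mid\mathcal F).$$

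Now integrate over $y>0$. We have $\int J'_y\,dy=\Sigma'$ and $\int J_y\,dy=\Sigma+(2r/n)\,\#\{\text{loops}\}$. Hence
$$\mathbf E\Sigma'\le(2\kappa L+3L^{3/4})\,\mathbf EM',\qquad(2\kappa L-4L^{3/4})\,\mathbf E[M';A]\le\mathbf E[\Sigma;A]+CL^{-3}.$$
With $A$ the whole space, these inequalities, (2) and (5) give the first claim. The second inequality, (3) and (5) give the second claim. ∎

## 3. Distance and resistance

Let $\rho$ stand for either $d$ or $R$. Both are metrics, and neither increases when the graph is enlarged. So
$$F[a,b]:=\rho_{\mathcal G_{a,b}}(S_a,S_b)$$
satisfies $F[a,b]\le b-a$ and $F[a,b]\le F[a,i]+F[i,b]$ for $a\le i\le b$. In particular,
$$f_k:=2^{-k}\,\mathbf EF[0,2^k]\in(0,1]$$
is non-increasing in $k$. We need a crude lower bound on $f_k$ and a deterministic converse to subadditivity.

**Lemma 3.** *$f_k\ge c/k$ for $k\geq1$.*

*Proof.* Let $n=2^k$ and $q=\mathbf P(S[-n,0]\cap S[1,n]=\emptyset)$. Among the pairs $(a,b)\in\{0,\dots,n^2\}^2$ with $S_{-a}=S_b$, which include $(0,0)$, take one maximising $a+b$. By (1), the probability that $\max(a,b)>n^2-n$ is $O(n^3\cdot n^{-4})$. Otherwise, maximality forces $S[-a-n,-a]\cap S[b+1,b+n]=\emptyset$. A union bound and independence of increments give
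$$1\le \frac Cn+q\sum_{a,b=0}^{n^2}p_{a+b}(0)\le \frac Cn+Cqk.$$
So $q\ge c/k$. Each $i\in\{0,\dots,n-1\}$ with $S[0,i]\cap S[i+1,n]=\emptyset$ gives a distinct edge separating $S_0$ from $S_n$ in $\mathcal G_{0,n}$. Each such edge contributes $1$ to $F[0,n]$. Hence $f_k\ge q$. ∎

**Lemma 4.** *Let $H_1,H_2$ be finite connected graphs with a common vertex $o$. Suppose that $\rho_{H_i}(o,z)\le\delta_i$ for every common vertex $z$ and $i=1,2$. Then, for vertices $x_i$ of $H_i$,*
$$\rho_{H_1\cup H_2}(x_1,x_2)\ge\rho_{H_1}(o,x_1)+\rho_{H_2}(o,x_2)-\delta_1-\delta_2.$$

*Proof.* A path from $x_1$ to $x_2$ lies in $H_1$ up to its first common vertex, and in $H_2$ after its last. This proves the claim for $d$.

For $R$, let $\mathcal E_i$ be the Dirichlet energy on $H_i$. Let $u_i$ be the voltage of the unit current from $x_i$ to $o$ in $H_i$, with $u_i(o)=0$. Then $\mathcal E_i(u_i,v)=v(x_i)-v(o)$ for all $v$. Also $u_i(z)\le R_{H_i}(o,z)$ for all $z$, with equality at $z=x_i$.

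The function $v_i=(u_i-\delta_i)_+$ therefore vanishes at all common vertices. Comparing edge by edge, $\mathcal E_i(v_i,v_i)\le\mathcal E_i(u_i,v_i)=v_i(x_i)$. So the function $v$ equal to $v_1$ on $H_1$ and to $-v_2$ on $H_2$ is well defined, and its energy is at most
$$D:=v_1(x_1)+v_2(x_2)=v(x_1)-v(x_2).$$
Dirichlet's principle gives $D^2\le R_{H_1\cup H_2}(x_1,x_2)\,D$. Thus $R_{H_1\cup H_2}(x_1,x_2)\ge D$, which implies the claim. ∎

**Proposition 5.** *There is $c_\rho\in(0,\infty)$ such that, as $N\to\infty$,*
$$\mathbf E\max_{0\le a\le b\le N}\Big|\rho_{\mathcal G_{0,N}}(S_a,S_b)-\frac{c_\rho\,(b-a)}{\sqrt{\log N}}\Big|=o\Big(\frac N{\sqrt{\log N}}\Big).$$

*Proof.* For large $k$, put $n=2^k$, $j=\lceil6\log_2k\rceil$, $m=2^{k-j}$ and $\theta=f_{k-j}$.

*Step 1: a linear upper bound.* Cut $[-n,n]$ into $2n/m$ blocks of length $m$. The values $F_1,F_2,\dots$ of $F$ on these blocks are i.i.d. in $[0,m]$, with mean $\theta m$. Put $\xi=2m+2\max_l|\sum_{i\le l}(F_i-\theta m)|$. Subadditivity, Doob's inequality and Lemma 3 give
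$$F[a,b]\le\theta(b-a)+\xi\quad(-n\le a\le b\le n),\qquad\mathbf E\xi\le C\sqrt{nm}\le C\theta nk^{-2}.\tag{6}$$
We now estimate from both sides the defect
$$\Delta=F[-n,0]+F[0,n]-F[-n,n]\ge0,\qquad\text{for which}\quad\mathbf E\Delta=2n(f_k-f_{k+1}).$$

*Step 2: the defect from above.* Each common vertex of $\mathcal G_{-n,0}$ and $\mathcal G_{0,n}$ is $S_{-a}=S_b$ for some loop $(a,b)$. Let $M_s,M_t$ denote $M_w$ for the coordinate weights $w=s$ and $w=t$. By (6), Lemma 4 applies with $o=0$, $\delta_1=\theta nM_s+\xi$ and $\delta_2=\theta nM_t+\xi$. It gives $\Delta\le\theta n(M_s+M_t)+2\xi$. Since $I(s)+I(t)=2\log2$ and $L=k\log2$, Lemma 2 yields
$$f_k-f_{k+1}\le\frac{\theta}{2k}\,(1+Ck^{-1/4}).\tag{7}$$

*Step 3: the linear bound is nearly attained.* For $i\in\{j,2j\}$, summing (7) over the $i$ indices preceding $k$ and using monotonicity gives $f_{k-i}-f_k\le(i/k)f_{k-i-j}$. Use this first with $i=j$, and then with $i=2j$ and $f_{k-3j}\le1$. By Lemma 3,
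$$0\le\theta-f_k\le\frac jkf_{k-2j}\le\frac jk\Big(f_k+\frac{2j}k\Big)\le Ck^{-1/2}f_k.\tag{8}$$
Together with (6), this shows that
$$Y:=\theta n+\xi-F[0,n]\ge0\qquad\text{and}\qquad\mathbf EY\le C\theta nk^{-1/2}.\tag{9}$$

*Step 4: the defect from below.* Let $\varepsilon=k^{-1/4}$, and define
$$A_+=\{F[0,n]<(1-\varepsilon)\theta n\},\qquad A_-=\{F[-n,0]<(1-\varepsilon)\theta n\}.$$
Each event is determined by one half of $S$. By (9) and Markov's inequality, $\mathbf P(A_-)=\mathbf P(A_+)\le Ck^{-1/4}$.

Every loop $(a,b)$ is a shortcut:
$$F[-n,n]\le F[-n,-a]+F[b,n]\le\theta(2n-a-b)+2\xi.$$
Off $A_+\cup A_-$, it follows that $\Delta+2\xi\ge\theta(a+b-2\varepsilon n)$ for every loop. Since also $\Delta\ge0$,
$$\Delta+2\xi\ge\theta n\,M_w\,(1-\mathbf 1_{A_+}-\mathbf 1_{A_-}),\qquad\text{where } w(s,t)=(s+t-2\varepsilon)_+.$$
From $s+t-w\le\sqrt{2\varepsilon(s+t)}$ we get $I(w)\ge2\log2-C\sqrt\varepsilon$. The two parts of Lemma 2 now give $\mathbf E\Delta\ge(\theta n/k)(1-Ck^{-1/16})$. Combining this with (7) and (8),
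$$\frac{f_{k+1}}{f_k}=1-\frac1{2k}+O(k^{-17/16}).\tag{10}$$
The increments of $\log(\sqrt k\,f_k)$ are therefore summable. Hence $\theta\sim f_k\sim c_\rho/\sqrt{\log n}$ for some $c_\rho\in(0,\infty)$.

*Step 5: all pairs of points.* Choose $k$ with $N\le n<2N$, and let $0\le a\le b\le N$. Monotonicity and the triangle inequality in $\mathcal G_{0,n}$ give
$$F[0,n]-F[0,a]-F[b,n]\le\rho_{\mathcal G_{0,N}}(S_a,S_b)\le F[a,b].$$
By (6), this implies
$$|\rho_{\mathcal G_{0,N}}(S_a,S_b)-\theta(b-a)|\le\xi+Y.$$
The right side does not depend on $a,b$, and has mean $o(\theta n)$ by (6) and (9). Since $\theta\sim c_\rho/\sqrt{\log N}$, the proposition follows. ∎

## 4. From resistance to Brownian motion

The graphs in this section are deterministic.

**Proposition 6.** *Let $H_n$ be finite connected graphs, let $\eta_n:V(H_n)\to[0,K]$, and let $\ell_n,v_n\to\infty$. Suppose that*

1. *$\max_{x,y}\big|\ell_n^{-1}R_{H_n}(x,y)-|\eta_n(x)-\eta_n(y)|\big|\to0$;*
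2. *$\mu_n:=(2v_n)^{-1}\sum_x\deg_{H_n}(x)\,\delta_{\eta_n(x)}$ converges weakly to Lebesgue measure on $[0,K]$.*

*Let $Y^n$ be simple random walk on $H_n$, started at a vertex with $\eta_n=0$. Then $(\eta_n(Y^n_{\lfloor t\ell_nv_n\rfloor}))_{t\ge0}$ converges in law to reflected Brownian motion on $[0,K]$ started at $0$.*

*Proof.* Let $P_n$ be the transition operator and put $\tau_n=\ell_nv_n$. If $\sum_yg(y)\deg(y)=0$, then
$$u(x)=\frac12\sum_yR_{H_n}(x,y)\,g(y)\deg(y)\qquad\text{satisfies}\qquad(P_n-I)u=g.\tag{11}$$
Indeed, let $D$ be the diagonal matrix of degrees and $\Gamma$ the pseudo-inverse of the Laplacian $D(I-P_n)$. The standard formula $R_{H_n}(x,y)=\Gamma_{xx}+\Gamma_{yy}-2\Gamma_{xy}$ shows that $u=\text{const}-\Gamma Dg$. Since $Dg$ is orthogonal to constants, $D(I-P_n)u=-Dg$.

Fix an integer $l\ge1$. Put $e(s)=\cos(\pi ls/K)$ and $\gamma=\frac12(\pi l/K)^2$. The semigroup of reflected Brownian motion satisfies $Q_te=\exp(-\gamma t)\,e$.

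Let $g_n$ be $e\circ\eta_n$ minus its degree-weighted average. That average tends to $0$, by hypothesis 2. Define
$$u_n(x)=-\frac\gamma{2\tau_n}\sum_yR_{H_n}(x,y)\,g_n(y)\deg(y),\qquad \bar u(s)=-\gamma\int_0^K|s-z|\,e(z)\,dz.$$
The functions $z\mapsto|s-z|e(z)$, $s\in[0,K]$, are uniformly bounded and uniformly Lipschitz. So the two hypotheses give $\|u_n-\bar u\circ\eta_n\|_\infty\to0$.

Now $\bar u''=-2\gamma e=e''$ and $\bar u'(0)=0=e'(0)$, so $\bar u-e$ is constant. Subtract this constant from $u_n$. Then $u_n$ and $g_n$ are both uniformly $o(1)$-close to $e\circ\eta_n$, and (11) gives
$$P_nu_n=u_n-\frac\gamma{\tau_n}g_n=\Big(1-\frac\gamma{\tau_n}\Big)u_n+o(\tau_n^{-1})$$
in supremum norm. As $P_n$ is a contraction, iterating yields, locally uniformly in $t$,
$$\|P_n^{\lfloor t\tau_n\rfloor}(e\circ\eta_n)-\exp(-\gamma t)\,e\circ\eta_n\|_\infty\to0.$$
These cosines and the constants span a dense subspace of $C[0,K]$. The semigroup criterion therefore applies. ∎

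## 5. Proof of the theorem

The edge count $|E(\mathcal G_{a,b})|$ is subadditive. By Kingman's theorem, $|E(\mathcal G_{0,N})|/N$ converges almost surely and in mean to a constant $\lambda$. Each step of $S$ reaches a new vertex with probability at least $1/G(0)$, so $\lambda>0$. With $c_d,c_R$ from Proposition 5, set
$$\phi(n)=\frac{4c_d}{\sqrt{\log n}},\qquad\psi(n)=\frac{16\lambda c_R}{\sqrt{\log n}},\qquad \ell_n=\frac{4c_Rn}{\sqrt{\log n}},\qquad v_n=4\lambda n.$$
Then $\ell_nv_n=n^2\psi(n)$. Label each vertex by its rescaled first visit time, and follow the label of the walker:
$$\eta_n(x)=\frac{\min\{i\ge0:S_i=x\}}{4n},\qquad Z^n_t=\eta_n(X_{\lfloor tn^2\psi(n)\rfloor}).$$
The factor $4$ compensates for the variance $1/4$ of each coordinate of $S_1$. We first show that $Z^n$ converges to $|B|$ conditionally on $S$.

**A finite piece of the graph.** Fix an integer $T\ge2$, and put $K=T^2$ and $H_n=\mathcal G_{0,4Kn}$. Proposition 5 gives hypothesis 1 of Proposition 6 in probability.

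For hypothesis 2, put mass $1/v_n$ at $i/(4n)$ whenever step $i\le4Kn$ crosses a new edge. By the definition of $\lambda$, this measure converges almost surely to Lebesgue measure on $[0,K]$. We obtain $\mu_n$ by moving half of each atom to $\eta_n(S_{i-1})$ and half to $\eta_n(S_i)$. These displacements tend to $0$ uniformly, in probability, because Proposition 5 implies
$$n^{-1}\max\{b-a:\ 0\le a\le b\le4Kn,\ S_a=S_b\}\to0\quad\text{in probability}.$$
So hypothesis 2 also holds in probability.

Let $\tilde Z^n$ be defined like $Z^n$, but from the walk on $H_n$. Apply Proposition 6 along subsequences on which both hypotheses hold almost surely. It follows that the conditional law of $\tilde Z^n$ given $S$ converges in probability to that of reflected Brownian motion on $[0,K]$.

**Removing the cutoff.** Let $A_n=\{S[0,4Tn]\cap S[4Kn,\infty)=\emptyset\}$. By (1),
$$\mathbf P(A_n^c)\le\sum_{a=0}^{4Tn}\ \sum_{b\ge4Kn}\frac C{(b-a)^2}\le \frac CT.$$
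On $A_n$, every vertex with $\eta_n\le T$ has the same incident edges in $H_n$ as in $\mathcal G$. We can then couple the two walks to agree until they leave $\{\eta_n\le T\}$.

Likewise, reflected Brownian motion on $[0,K]$ can be taken to equal $|B|$ until it hits $T$. By Doob's inequality, it hits $T$ by time $T$ with probability at most $1/T$. Hence, under the coupling,
$$\liminf_{n\to\infty}\mathbb P\big(A_n,\text{ and }Z^n_t=\tilde Z^n_t\le T\text{ for all }t\le T\big)\ge1-C/T.\tag{12}$$

Use the Skorokhod metric of [4, Section 3.5], in which paths that agree on $[0,T]$ are within $e^{-T}$ of each other. For every bounded Lipschitz function $\Phi$ on path space, we claim that
$$\mathbf E\,\big|\,\mathbb E[\Phi(Z^n)\mid S]-E\Phi(|B|)\,\big|\longrightarrow0.\tag{13}$$
Indeed, the convergence of $\tilde Z^n$ and the two couplings bound the upper limit by $C_\Phi/T$, and $T$ is arbitrary.

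**Part (a).** Proposition 5 gives
$$\delta_n:=\max_{x\in V(H_n)}\Big|\frac{d_{H_n}(0,x)}{n\phi(n)}-\eta_n(x)\Big|\to0\quad\text{in probability}.$$
Suppose that $A_n$ holds and $\eta_n(x)\le T$. A shortest path in $\mathcal G$ from $0$ to $x$ either lies in $H_n$, or follows $H_n$ up to a vertex $y$ with $\eta_n(y)>T\ge\eta_n(x)$. In both cases its length is at least $n\phi(n)(\eta_n(x)-\delta_n)$. Since also $d_{\mathcal G}\le d_{H_n}$,
$$\Big|\frac{d_{\mathcal G}(0,x)}{n\phi(n)}-\eta_n(x)\Big|\le\delta_n.$$
Using (12) and letting $T\to\infty$, the difference between $Z^n$ and the process in (a) tends to $0$ locally uniformly, in probability. By (13), $Z^n\Rightarrow|B|$. This proves (a).

**Part (b).** Let $W^n_s=n^{-1/2}S_{4ns}$ for $s\ge0$, with linear interpolation. By Donsker's theorem, $W^n\Rightarrow W$. Since $W^n$ is a function of $S$, (13) gives
$$\mathbb E[\Psi(W^n)\Phi(Z^n)]\to E\Psi(W)\,E\Phi(|B|)$$
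for all bounded Lipschitz $\Psi$ and $\Phi$. So $(W^n,Z^n)\Rightarrow(W,|B|)$, with independent components. By the definition of $\eta_n$,
$$n^{-1/2}X_{\lfloor tn^2\psi(n)\rfloor}=W^n_{Z^n_t}.$$
Composition is continuous at pairs of continuous paths, so (b) follows from the continuous mapping theorem. ∎
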